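\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cay}[1]{{\sf Cay}(#1)}
\newcommand{\aut}[1]{{\sf Aut}(#1)}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Cayley isomorphism property for Cayley maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muzychuk and Somlai restricted the finite groups having the Cayley isomorphism property for Cayley maps (CIM-groups) to a short list, and showed that three infinite families on the list have the property. We give short proofs of both results, Theorems~\ref{necessary} and~\ref{sufficient} below. The same arguments decide the rest of the list, which yields the classification in Theorem~\ref{complete}.
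\end{abstract}

\section{Introduction}

Let $H$ be a finite group, let $S=S^{-1}$ be a subset of $H\setminus\{1\}$, and let $\rho$ be a permutation of $S$ consisting of a single cycle. The {\it Cayley graph} $\cay{H,S}$ joins each $h\in H$ to the vertices $hs$, $s\in S$. The {\it Cayley map} $M=\cay{H,S,\rho}$ is this graph with the edges at every vertex cyclically ordered by $\rho$. It is {\it connected} if $\sg{S}=H$, which we do not require in general. The map is encoded by the triples
$$(h,\ hs,\ h\rho(s)),\qquad h\in H,\ s\in S,$$
and an {\it isomorphism} of maps is a bijection of vertex sets carrying one set of triples onto the other. The left multiplications $\wh{h}:x\mapsto hx$ form a regular subgroup $\wh{H}$ of $\aut{M}$.

Two Cayley maps over $H$ are {\it Cayley isomorphic} if some automorphism of $H$ carries one pair $(S,\rho)$ to the other. We call $M$ a {\it CI-map} if it is Cayley isomorphic to each Cayley map over $H$ to which it is isomorphic. If all Cayley maps over $H$ are CI-maps, then $H$ is a {\it CIM-group}.

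The analogous property for arbitrary relational structures goes back to Babai \cite{babai}. For ternary relations it was studied by Dobson \cite{dobson}, by Dobson and Spiga \cite{DS}, and recently by Dobson, Morris, Muzychuk and Spiga \cite{DMMS}. CIM-groups were introduced by Muzychuk and Somlai \cite{MS}, whose two main results are the following. Here and below $m$ is an odd square-free number and $r\geq 0$.

\begin{Thm}\label{necessary}
Every CIM-group is isomorphic to one of
\begin{enumerate}
\item $\Z_m\times\Z_2^r,\ \Z_m\times\Z_4,\ \Z_m\times\Z_8,\ \Z_m\times Q_8$;
\item $\Z_m\rtimes\Z_{2^e}$ with $e\in\{1,2,3\}$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{sufficient}
All groups $\Z_m\times\Z_2^r$, $\Z_m\times\Z_4$ and $\Z_m\times Q_8$ are CIM-groups.
\end{Thm}

In particular, the CIM-groups of odd order are exactly the groups $\Z_m$.

In \cite{MS}, Theorem~\ref{necessary} rests on separate maps over $\Z_{p^2}$, $\Z_p^2$, $\Z_{2^n}$, $Q_8$ and certain semidirect products, and on an analysis of their automorphism groups and regular subgroups. Our proof computes no automorphism group. Besides maps of valency at most two, it uses a single rotation, in which every element stands next to its inverse. Cayley isomorphisms preserve this feature, and two explicit permutations destroy it. These permutations are modelled on the regular subgroups used in \cite{MS}. The position of inverses in a rotation is a standard invariant, the {\it distribution of inverses} of \cite{RSJTW}.

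Theorem~\ref{sufficient} is reduced in \cite{MS} to a conjugacy statement for regular subgroups. That statement is proved there using the solvability theorems of It\^o and Kegel--Wielandt and a study of minimal imprimitivity systems. We keep the reduction. We then observe that the two regular subgroups are too large to intersect trivially, so they share a central subgroup of prime order, and induction applies at once. The count uses Lucchini's bound \cite{lucchini} on cyclic point stabilizers. For the group of a connected map this bound is obvious, and it is needed only because the induction passes to quotients. Conder, Jajcay and Tucker \cite{CJT} used it in a similar way to show that skew-morphisms have non-trivial kernels.

With a little more work these arguments settle the cases left open in \cite{MS}.

\begin{Thm}\label{complete}
The CIM-groups are precisely $\Z_8$, the groups of Theorem~\ref{sufficient}, and the groups $\Z_m\rtimes\sg{c}$ in which $c$ has order $2$ or $4$ and $c^2$ centralizes $\Z_m$.
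\end{Thm}

Thus $\Z_m\times\Z_8$ is not a CIM-group for $m>1$, contrary to the expectation expressed in \cite{MS}. The case of $\Z_8$ is due to \cite{MS}. Under additional arithmetic conditions on $m$, groups of the last family are known to have the stronger CI-property for ternary relations \cite{DMMS}.

Section~\ref{general} contains the observations on maps that we need, and Section~\ref{sylow} applies them to Sylow subgroups. Theorems~\ref{necessary} and~\ref{sufficient} are proved in Sections~\ref{secnec} and~\ref{secsuf}. Section~\ref{seccomplete} proves Theorem~\ref{complete} and is not used elsewhere.

Our group-theoretical notation is standard. We quote four results from the textbook \cite{isaacs}, and state each where it is first used.

\section{General observations}\label{general}

If $S\subseteq K\leq H$, then $\cay{H,S,\rho}$ is a disjoint union of copies of $\cay{K,S,\rho}$, one on each left coset of $K$. Hence isomorphic maps over $K$ give isomorphic maps over $H$.

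The first lemma collects what maps of valency at most two tell us. Both observations appear in \cite{MS}.

\begin{lem}\label{small}
Let $H$ be a CIM-group.
\begin{enumerate}
\item A characteristic subgroup of $H$ that contains one element of order $k$ contains all of them.
\item $H$ does not contain both $\Z_4$ and $\Z_2^2$.
\end{enumerate}
\end{lem}
\begin{proof}
A set with at most two elements has only one cyclic ordering, so in these valencies graph isomorphisms are map isomorphisms. If $x$ and $y$ have the same order $k>1$, then $\cay{H,\{x,x^{-1}\}}\cong\cay{H,\{y,y^{-1}\}}$. So some automorphism of $H$ sends $x$ to $y^{\pm1}$, which gives (a). If $x$ has order $4$ and $u,v$ are distinct commuting involutions, then both $\cay{H,\{x,x^{-1}\}}$ and $\cay{H,\{u,v\}}$ are disjoint unions of $4$-cycles. No automorphism of $H$ sends $x$ to $u$ or $v$, which gives (b).
\end{proof}

By a {\it twist} of a group $K$ we mean a triple $(\varphi,\alpha,j)$ consisting of a permutation $\varphi$ of $K$, an automorphism $\alpha$ of $K$ and a function $j:K\to\Z$ such that
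\begin{equation}\label{twist}
\varphi(x)\varphi(y)=\varphi\bigl(x\,\alpha^{j(x)}(y)\bigr)\qquad\text{for all }x,y\in K.
\end{equation}
Taking $y=1$ gives $\varphi(1)=1$. Taking $y=\alpha^{-j(x)}(x^{-1})$ then gives
\begin{equation}\label{inverse}
\varphi(x)^{-1}=\varphi\bigl(\alpha^{-j(x)}(x^{-1})\bigr).
\end{equation}

\begin{lem}\label{key}
Let $K$ be a subgroup of a CIM-group $H$ and let $(\varphi,\alpha,j)$ be a twist of $K$. Let $\cay{K,S,\rho}$ be a Cayley map such that $\alpha|_S$ is a power of $\rho$ and every $s\in S$ stands next to $s^{-1}$ in the cycle $\rho$. Then every $x\in S$ stands next to $\alpha^{-j(x)}(x^{-1})$ in $\rho$.
\end{lem}
\begin{proof}
Put $S'=\varphi(S)$ and $\rho'=\varphi\rho\varphi^{-1}$. The set $S'$ does not contain $1$, and it is closed under inversion by \eqref{inverse}. For $x\in K$ and $s\in S$ put $t=\alpha^{-j(x)}(s)\in S$. Since $\alpha|_S$ commutes with $\rho$, equation \eqref{twist} shows that $\varphi$ sends the triple $(x,xs,x\rho(s))$ to
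$$\bigl(\varphi(x),\ \varphi(x)\varphi(t),\ \varphi(x)\rho'(\varphi(t))\bigr).$$
Thus $\cay{K,S,\rho}\cong\cay{K,S',\rho'}$, and so some automorphism of $H$ carries $(S,\rho)$ to $(S',\rho')$. It follows that every element $\varphi(x)$ of $S'$ stands next to its inverse in $\rho'$. By \eqref{inverse}, this is the assertion.
\end{proof}

Only the following case is needed for Theorem~\ref{necessary}.

\begin{cor}\label{two}
Let $(\varphi,\alpha,j)$ be a twist of a subgroup $K$ of a CIM-group. If $j(x)=2$ and the $\sg{\alpha}$-orbit of $x$ does not contain $x^{-1}$, then $\alpha^2(x)=x$.
\end{cor}
\begin{proof}
Let $n$ be the length of the orbit of $x$. Let $S$ be the set of the $2n$ distinct entries of
$$\rho=\bigl(x,\ x^{-1},\ \alpha(x),\ \alpha(x^{-1}),\ \ldots,\ \alpha^{n-1}(x),\ \alpha^{n-1}(x^{-1})\bigr).$$
Then $\alpha|_S=\rho^2$. By Lemma~\ref{key}, $\alpha^{-2}(x^{-1})$ is one of the neighbours $x^{-1}$ and $\alpha^{-1}(x^{-1})$ of $x$. Hence $\alpha^2(x)=x$ or $\alpha(x)=x$.
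\end{proof}

The last two lemmas prepare for Theorem~\ref{sufficient}. The first is well known (see \cite{jajcay}), and the second is one direction of Babai's criterion \cite{babai}, adapted to disconnected maps as in \cite{MS}.

\begin{lem}\label{stabilizer}
Let $M=\cay{H,S,\rho}$ be connected. Restriction to $S$ embeds the stabilizer of $1$ in $\aut{M}$ into $\sg{\rho}$. In particular, this stabilizer is cyclic.
\end{lem}
\begin{proof}
An automorphism fixing a vertex commutes with the cyclic ordering of its neighbours, and so acts on them as a power of that cycle. If it also fixes one neighbour, then it fixes all of them, and by connectivity it is the identity.
\end{proof}

Call a group {\it homogeneous} if any two of its subgroups of equal order are isomorphic, and every isomorphism between two subgroups extends to an automorphism of the group.

\begin{lem}\label{criterion}
Let $M=\cay{H,S,\rho}$ with $H$ homogeneous, and put $K=\sg{S}$ and $M_0=\cay{K,S,\rho}$. If each regular subgroup of $\aut{M_0}$ isomorphic to $K$ is conjugate to $\wh{K}$ in $\aut{M_0}$, then $M$ is a CI-map.
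\end{lem}
\begin{proof}
Suppose that $\cay{H,S',\rho'}\cong M$ and put $L=\sg{S'}$. Comparing components, we get an isomorphism $f:\cay{L,S',\rho'}\to M_0$. Then $|L|=|K|$, so $f\wh{L}f^{-1}$ is a regular subgroup of $\aut{M_0}$ isomorphic to $K$. Composing $f$ with an element of $\aut{M_0}$, we arrange that $f\wh{L}f^{-1}=\wh{K}$. Composing with an element of $\wh{K}$, we also get $f(1)=1$. Now $f\wh{x}f^{-1}=\wh{f(x)}$ for $x\in L$, so $f$ is a group isomorphism $L\to K$. It carries $(S',\rho')$ to $(S,\rho)$, and it extends to an automorphism of $H$.
\end{proof}

\section{Sylow subgroups of CIM-groups}\label{sylow}

One twist excludes $\Z_{p^2}$, $\Z_p^2$ and $\Z_{16}$ simultaneously.

\begin{lem}\label{square}
Let $K$ be an abelian subgroup of a CIM-group and let $z\in K$. If $\sg{z}$ and $K/\sg{z}$ are both cyclic of order $n$, then $n\leq2$.
\end{lem}
\begin{proof}
Suppose that $n\geq3$, and let $\lambda:K\to\Z_n$ be an epimorphism with kernel $\sg{z}$. Identify $\Z_n$ with $\{0,\ldots,n-1\}$ and define
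$$\varphi(x)=xz^{\lambda(x)^2},\qquad \alpha(x)=xz^{-\lambda(x)},\qquad j(x)=2\lambda(x).$$
Both $\varphi$ and $\alpha$ act as a translation on each coset of $\sg{z}$, so they are bijective, and $\alpha$ is an automorphism. We have a twist, because
$$\varphi\bigl(x\,\alpha^{j(x)}(y)\bigr)=xyz^{-2\lambda(x)\lambda(y)+(\lambda(x)+\lambda(y))^2}=\varphi(x)\varphi(y).$$
Take $x$ with $\lambda(x)=1$. Its $\sg{\alpha}$-orbit is $x\sg{z}$, which does not contain $x^{-1}$. But $j(x)=2$ and $\alpha^2(x)=xz^{-2}\neq x$, contradicting Corollary~\ref{two}.
\end{proof}

\begin{prop}\label{sylowprop}
The order of a CIM-group is not divisible by the square of an odd prime. A Sylow $2$-subgroup $T$ is elementary abelian, cyclic of order at most $8$, or generalized quaternion.
\end{prop}
\begin{proof}
Lemma~\ref{square} excludes subgroups of order $p^2$ for odd primes $p$ (take $n=p$) and subgroups $\Z_{16}$ (take $n=4$). If $T$ is not elementary abelian, then it contains $\Z_4$, and so it contains no $\Z_2^2$ by Lemma~\ref{small}(b). A central involution of $T$ is then its only involution. A $2$-group with a unique involution is cyclic or generalized quaternion \cite[Theorem~6.11]{isaacs}.
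\end{proof}

\section{Proof of Theorem~\ref{necessary}}\label{secnec}

A second twist controls how elements act on the subgroups they normalize.

\begin{lem}\label{action}
If an element $c$ of a CIM-group normalizes a subgroup $P$ with $P\cap\sg{c}=1$, then $c^2$ centralizes $P$.
\end{lem}
\begin{proof}
We may assume that $c^2\neq1$. On $K=P\sg{c}$ define
$$\varphi(uc^i)=uc^{-i},\qquad \alpha(y)=c^{-1}yc,\qquad j(uc^i)=2i\qquad(u\in P,\ 0\leq i<o(c)).$$
This is a twist, since for $x=uc^i$ and $y=vc^k$ with $u,v\in P$ we have
$$\varphi\bigl(x\,\alpha^{2i}(y)\bigr)=\varphi\bigl(u(c^{-i}vc^{i})\,c^{i+k}\bigr)=uc^{-i}vc^{-k}=\varphi(x)\varphi(y).$$
Let $u\in P$ and $x=uc$. The $\sg{\alpha}$-orbit of $x$ lies in $Pc$, whereas $x^{-1}\in Pc^{-1}\neq Pc$. By Corollary~\ref{two}, $c^2$ commutes with $uc$, and hence with $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $H$ be a CIM-group with Sylow $2$-subgroup $T$.

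\step{Step 1.} $H=N\rtimes T$, where $N$ is cyclic of odd square-free order.\\
Frobenius' theorem \cite[Theorem~5.26]{isaacs} says that a finite group has a normal $p$-complement if every $p'$-element that normalizes a $p$-subgroup centralizes it. By Lemma~\ref{action}, every $p'$-element of {\it odd} order in $H$ has this property. Taking $p=2$, we find that $H$ has a normal $2$-complement $N$. Applying the theorem to $N$, we find that $N$ has a normal $p$-complement for every $p$, so $N$ is nilpotent. Its order is square-free by Proposition~\ref{sylowprop}, so it is cyclic.

\medskip
If $T$ is cyclic, then $|T|\leq 8$ and we are done. Let $T$ be non-cyclic. Put $k=2$ if $T$ is elementary abelian and $k=4$ if $T$ is generalized quaternion. Then $T$ is generated by elements of order $k$, so Lemma~\ref{small}(a) gives:
\begin{itemize}
\item[$(*)$] a characteristic subgroup of $H$ with an element of order $k$ contains $T$.
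\end{itemize}

\step{Step 2.} $T\cong\Z_2^r$ or $T\cong Q_8$.\\
Otherwise $T$ is generalized quaternion of order at least $16$, and its commutator subgroup $T'$ has an element of order $4$. The subgroup $NT'=NH'$ is characteristic and does not contain $T$, contrary to $(*)$.

\step{Step 3.} $H=N\times T$.\\
Let $P\leq N$ have prime order. Then $P$ is characteristic in $H$, and hence so is $\cent_H(P)$. The quotient $T/\cent_T(P)$ embeds in the cyclic group $\aut{P}$, so by Step~2 its order is at most $2$. Therefore $\cent_T(P)$ has an element of order $k$, and $T$ centralizes $P$ by $(*)$. These subgroups $P$ generate $N$.
\end{proof}

\section{Proof of Theorem~\ref{sufficient}}\label{secsuf}

Let $\sM$ be the class of groups in Theorem~\ref{sufficient}. It is closed under taking subgroups and quotients. {\it Every group in $\sM$ is homogeneous, and its subgroups of prime order are central.} Indeed, this is clear for $\Z_p$, $\Z_2^r$, $\Z_4$ and $Q_8$, and both properties pass to direct products of groups of coprime orders.

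By Lemmas~\ref{stabilizer} and~\ref{criterion}, Theorem~\ref{sufficient} follows from the next statement, which is also the one established in \cite{MS}.

\begin{Thm}\label{conjugacy}
Let $G$ be a finite transitive permutation group whose point stabilizer $C=G_\omega$ is cyclic. If $H$ and $F$ are regular subgroups of $G$ and $H\cong F\in\sM$, then $H$ and $F$ are conjugate in $G$.
\end{Thm}

We use two standard facts.
\begin{itemize}
\item (Lucchini \cite{lucchini}; \cite[Theorem~2.20]{isaacs}.) If a proper cyclic subgroup $C$ of a finite group $X$ contains no non-trivial normal subgroup of $X$, then $|C|<|X:C|$.
\item (Schur--Zassenhaus, abelian case; \cite[Theorem~3.5]{isaacs}.) All complements to an abelian normal subgroup whose order and index are coprime are conjugate.
\end{itemize}

\begin{proof}
We use induction on $|G|$. We may assume that $H\neq1$ and $G=\sg{H,F}$.

\step{Step 1.} $H\cap F$ contains a subgroup $Z$ of prime order $p$ which is central in $G$.\\
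By Lucchini's bound, $|G|=|H||C|<|H|^2$. Hence $H\cap F\neq1$. Any subgroup of prime order in $H\cap F$ is central in both $H$ and $F$, and these generate $G$.

\step{Step 2.} Let $K$ be the kernel of the action of $G$ on the orbits of $Z$. After replacing $F$ by a conjugate, $HK=FK$.\\
Regularity gives $H\cap K=F\cap K=Z$. So $H$ and $F$ induce regular groups $H/Z$ and $F/Z$ on the orbits of $Z$. These lie in $\sM$ and are isomorphic by homogeneity. A point stabilizer in $G/K$ is the image of $ZC$, that is, of $C$, so it is cyclic. Now apply induction to $G/K$. The new $F$ still contains $Z$.

\step{Step 3.} $K=Z\times D$, where $D=K\cap C$ has order $1$ or $p$.\\
The group $K$ preserves the $Z$-orbit of $\omega$, so $K=Z\times D$. The $p$th powers of the elements of $K$ thus form a normal subgroup of $G$ contained in $C$, which must be trivial. As $D$ is cyclic, $|D|\leq p$.

\step{Step 4.} If $p$ is odd, then $H$ and $F$ are conjugate.\\
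Here $p$ does not divide $|H/Z|$. Both $H/Z$ and $F/Z$ are complements to $K/Z$ in $HK/Z$, so the Schur--Zassenhaus theorem applies.

\step{Step 5.} If $p=2$, then $H=F$.\\
Suppose not. Then $D=\sg{d}$ has order $2$, and $H$ and $F$ are subgroups of index $2$ in $HK$, neither containing $d$. Let $T$ be a Sylow $2$-subgroup of $H$. Since $|H:H\cap F|=2$, the subgroup $T\cap F$ is proper in $T$, so $T\setminus F$ generates $T$.

Take $h\in T\setminus F$. Then $hd\in F\setminus H$, and $hd$ is a $2$-element because it lies in $TK$. If $T$ is elementary abelian, then $h^2=(hd)^2=1$. If $T$ is $\Z_4$ or $Q_8$, then $h$ and $hd$ lie outside $Z$, so both have order $4$ and both square to the involution of $Z$. In either case $h^2=hdhd$, that is, $h$ commutes with $d$. Hence $d$ centralizes $T$.

An element of odd order in $H$ normalizes the group $K$ of order $4$ and centralizes $Z$, so it centralizes $d$ too. Thus $d$ commutes with the transitive group $H$ and fixes $\omega$. This forces $d=1$, a contradiction.
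\end{proof}

The proofs of Theorems~\ref{necessary} and~\ref{sufficient} are now complete.

\section{Proof of Theorem~\ref{complete}}\label{seccomplete}

By Section~\ref{secnec}, a CIM-group outside $\sM$ has the form $N\rtimes\sg{c}$, where $N\cong\Z_m$, $c^8=1$ and, by Lemma~\ref{action}, $c^2$ centralizes $N$. The next proposition therefore proves the necessity part of Theorem~\ref{complete}.

\begin{prop}\label{eight}
If $H=N\rtimes\sg{c}$ is such a CIM-group and $o(c)=8$, then $N=1$.
\end{prop}
\begin{proof}
The involution $z=c^4$ is central. For $x=uc^i$ with $u\in N$ and $0\le i<8$, put
$$j(x)=i,\qquad\varphi(x)=xz^{\binom{i}{2}},\qquad\alpha(x)=xz^{i}.$$
This is a twist, since $\binom{i}{2}$ modulo $2$ depends only on $i$ modulo $4$, and $\binom{i+k}{2}=\binom i2+\binom k2+ik$. Suppose that $1\neq u\in N$, and put $b=uc$. The cycle
$$\rho=(c,\ c^{-1},\ b,\ b^{-1},\ cz,\ c^{-1}z,\ bz,\ b^{-1}z)$$
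has eight distinct entries, on which $\alpha$ acts as $\rho^4$. Each entry stands next to its inverse, but $c$ does not stand next to $\alpha^{-1}(c^{-1})=c^{-1}z$. This contradicts Lemma~\ref{key}.
\end{proof}

Let $\sN$ be the class of groups $H=N\rtimes\sg{c}$ with $N\cong\Z_m$, $c^4=1$ and $c^2$ centralizing $N$. It is closed under taking subgroups and quotients. The element $c$ centralizes or inverts each subgroup of prime order in $N$. A normal subgroup of prime order in $H$ is the only subgroup of that order.

These groups are homogeneous. Each subgroup is conjugate to some $N_1\sg{c_1}$ with $N_1\leq N$ and $c_1\in\sg{c}$, and the latter is determined by its order. So it suffices to extend an automorphism $\beta$ of $N_1\sg{c_1}$. By Sylow's theorem we may compose $\beta$ with an inner automorphism to get $\beta(c_1)=c_1^{\varepsilon}$, $\varepsilon=\pm1$. If $\gamma\in\aut{N}$ extends $\beta|_{N_1}$, then $uc^i\mapsto\gamma(u)c^{\varepsilon i}$ is the required automorphism of $H$.

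By Lemmas~\ref{stabilizer} and~\ref{criterion}, the following shows that all groups in $\sN$ are CIM-groups.

\begin{prop}\label{dihedral}
Theorem~\ref{conjugacy} remains true with $\sN$ in place of $\sM$.
\end{prop}
\begin{proof}
Again we use induction on $|G|$, and we may assume that $H\neq 1$ and that $\sg{H,F^g}=G$ for all $g\in G$. The steps cited below are those of Theorem~\ref{conjugacy}.

\step{Case 1.} Some subgroup $Z$ of prime order $p$ is normal in $H$ and in a conjugate of $F$.\\
Then $Z$ is normal in $G$, so $Z\leq F$, and any isomorphism $H\to F$ preserves $Z$. Thus $H/Z\cong F/Z$, and $Z$ is central in both groups or in neither. If it is central in both, Steps 2--5 apply unchanged.

Otherwise $p$ is odd. Step~2 uses only the normality of $Z$ in $G$, so we may assume that $HK=FK$. The images of $\cent_H(Z)$ and $\cent_F(Z)$ in $HK/K$ coincide, because this group has only one subgroup of index $2$. So if $f=hk$ with $f\in F$, $h\in H$ and $k\in K$, then $f$ and $h$ both centralize $Z$ or both invert it. Hence $k$ lies in the normal subgroup $K_0=\cent_K(Z)$ of $G$, and $HK_0=FK_0$. Steps 3 and 4 now apply with $K_0$ in place of $K$.

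\step{Case 2.} There is no such subgroup.\\
As in Step~1, $H\cap F\neq1$, so $H$ has a non-normal subgroup of prime order. This forces $|H|=2m$ with $m>1$. Let $N$ and $L$ be the subgroups of order $m$ in $H$ and $F$. Then $N\cap L^g=1$ for all $g\in G$, so $L$ acts semiregularly on the $2|C|$ cosets of $N$. Hence $m$ divides $|C|$. As $|C|<2m$, we get $|C|=m$ and $|G|=2m^2$.

By Sylow's theorem we may assume that $H$ and $F$ share an involution $c$. Since $|G|$ is twice an odd number, $G=G_0\sg{c}$, where $G_0$ has index $2$ and contains $C$. As $|G_0:C|=|C|$, Lucchini's bound yields a subgroup $E\leq C$ of prime order $q$ which is normal in $G_0$. It is not normal in $G$, so $E^c\neq E$, and $Q=E\times E^c$ is a normal Sylow $q$-subgroup of $G$. The subgroups of order $q$ in $N$ and in $L$ are distinct, so they generate $Q$. Because $H\cong F$, the involution $c$ centralizes both or inverts both. Thus $c$ normalizes every subgroup of $Q$, contradicting $E^c\neq E$.
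\end{proof}

It remains to recover the result of \cite{MS} on $\Z_8$.

\begin{prop}
The group $\Z_8$ is a CIM-group.
\end{prop}
\begin{proof}
Let $M=\cay{\Z_8,S,\rho}$ be a map that is not a CI-map. The group $\Z_8$ is homogeneous and its proper subgroups lie in $\sM$. By Lemma~\ref{criterion} and Theorem~\ref{conjugacy}, $M$ is connected and $\aut{M}$ has a regular cyclic subgroup $F$ not conjugate to $H=\wh{\Z_8}$.

Steps 1--3 above apply to $\sg{H,F}$, with Theorem~\ref{conjugacy} for $\Z_4$ replacing the induction hypothesis. They give an involution $d\in\aut{M}$ which fixes $0$, preserves each coset of $\{0,4\}$, and normalizes $H$, as $|HK:H|=2$. Hence $d(x)=5x$. By Lemma~\ref{stabilizer}, $d$ acts on $S$ as a non-trivial power of $\rho$, so it fixes no element of $S$. Therefore $S=\{1,3,5,7\}$, and $\rho$ is $(1,3,5,7)$ or $(1,7,5,3)$.

These two maps are Cayley isomorphic under $x\mapsto3x$. But some map is isomorphic and not Cayley isomorphic to $M$. That map is not a CI-map either, so it is also one of the two, a contradiction.
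\end{proof}

\begin{thebibliography}{99}
\bibitem{babai} L.~Babai, Isomorphism problem for a class of point-symmetric structures, {\it Acta Math. Acad. Sci. Hungar.} 29 (1977), 329--336.
\bibitem{CJT} M.~Conder, R.~Jajcay and T.~Tucker, Cyclic complements and skew morphisms of groups, {\it J. Algebra} 453 (2016), 68--100.
\bibitem{dobson} E.~Dobson, On the Cayley isomorphism problem for ternary relational structures, {\it J. Combin. Theory Ser. A} 101 (2003), 225--248.
\bibitem{DMMS} T.~Dobson, J.~Morris, M.~Muzychuk and P.~Spiga, More CI-groups with respect to ternary relational structures, arXiv:2602.08802 (2026).
\bibitem{DS} E.~Dobson and P.~Spiga, CI-groups with respect to ternary relational structures: new examples, {\it Ars Math. Contemp.} 6 (2013), 351--364.
\bibitem{isaacs} I.~M.~Isaacs, {\it Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.
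\bibitem{jajcay} R.~Jajcay, The structure of automorphism groups of Cayley graphs and maps, {\it J. Algebraic Combin.} 12 (2000), 73--84.
\bibitem{lucchini} A.~Lucchini, On the order of transitive permutation groups with cyclic point-stabilizer, {\it Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 9 (1998), 241--243.
\bibitem{MS} M.~Muzychuk and G.~Somlai, The Cayley isomorphism property for Cayley maps, {\it Electron. J. Combin.} 25(1) (2018), \#P1.42. Our comparisons refer to arXiv:1602.02297.
\bibitem{RSJTW} R.~B.~Richter, J.~\v{S}ir\'a\v{n}, R.~Jajcay, T.~W.~Tucker and M.~E.~Watkins, Cayley maps, {\it J. Combin. Theory Ser. B} 95 (2005), 189--245.
\end{thebibliography}

\end{document}
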